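\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ssn}{ssn}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\bw}{bw}
\DeclareMathOperator{\ex}{ex}

\title{The structure of graphs with balanced separations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Suppose that all subgraphs of a graph $G$ admit balanced separations of order at most $a$, where $a\ge2$. We strengthen the known bound $4a-2$ on the treewidth of $G$ to a decomposition theorem that also controls the adhesion, and we prove the optimal bound $3a-1$ on the branchwidth of $G$. Both results have versions for every balance ratio $c\in[2/3,1)$. When balance is measured after the separator is removed, we characterize the minors of such graphs exactly.
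\end{abstract}

\section{Introduction and results}

A graph of small treewidth can be cut into two parts, neither of them too large, by deleting a few vertices, and so can each of its subgraphs. Dvo\v{r}\'ak and Norin~\cite{DN} proved that this property in turn forces small treewidth, with only a linear loss. Here we ask which decompositions the property forces.

Graphs are finite and simple. A pair $(A,B)$ of sets with union $V(G)$ is a \emph{separation} of $G$ if every edge lies inside $A$ or inside $B$. Its \emph{order} is $|A\cap B|$. Given non-negative vertex weights $w$, it is \emph{$w$-balanced} if neither $A\setminus B$ nor $B\setminus A$ carries more than two thirds of the total weight. For unit weights we say \emph{balanced}. The \emph{separation number} $\sn(G)$ is the least $a$ for which all subgraphs of $G$ have balanced separations of order at most $a$. We write $\tw$ for treewidth and $\bw$ for branchwidth.

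Robertson and Seymour~\cite{RS2,RS10} showed that $w$-balanced separations of order at most $\tw(G)+1$ always exist, and that $\bw(G)\le\tw(G)+1$. The theorem of Dvo\v{r}\'ak and Norin states that $\tw(G)\le15\sn(G)$. Houdrouge, Miraftab and Morin~\cite{HMM} found a constructive proof with a larger constant. Recently Chen~\cite{Chen} proved that $\tw(G)\le4\sn(G)-2$ and that the coefficient $4$ cannot be lowered. This gives the bound $4\sn(G)-1$ for branchwidth and for weighted separations. From the same hypothesis we obtain more.

\begin{theorem}\label{thm-main}
Let $a\ge1$ be an integer and let $\sn(G)\le a$.
\begin{itemize}
\item[\textnormal{(a)}] $G$ has a tree-decomposition of width at most $4a-2$, indexed by a subcubic tree, in which adjacent non-leaf bags share at most $3a-1$ vertices.
\item[\textnormal{(b)}] $\bw(G)\le3a-1$, and for every $w$ there is a $w$-balanced separation of $G$ of order at most $3a-1$.
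\end{itemize}
For every $a\ge2$, some subcubic graph attains both bounds in \textnormal{(b)}.
\end{theorem}

We prove this for all balance ratios. Let $2/3\le c<1$. A separation $(A,B)$ of an $n$-vertex graph is \emph{$c$-balanced} if $|A\setminus B|$ and $|B\setminus A|$ are at most $cn$, and \emph{strictly $c$-balanced} if they are at most $c(n-|A\cap B|)$. Measuring balance without the separator is the convention of Robertson and Seymour~\cite{RS2} and of Reed~\cite{Reed}; see~\cite{HW} for a comparison. Denote the corresponding separation numbers by $\sn_c(G)\le\ssn_c(G)$. Throughout the paper, $a$ is a positive integer and
\[k=\Bigl\lceil\frac{a}{1-c}\Bigr\rceil,\qquad \gamma=1-\frac ak .\]
Thus $k\ge3a$ and $c\le\gamma$.

\begin{theorem}\label{thm-bw}
If $\sn_c(G)\le a$, then $\bw(G)\le k-1$, and for every $w$ there is a $w$-balanced separation of $G$ of order at most $k-1$. For all $c$ and all $a\ge2$, some subcubic graph attains both bounds.
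\end{theorem}

To state the structural results, write $E=E(G)$. For $X\subseteq E$, let $V(X)$ be the set of ends of the edges in $X$, let $\partial X=V(X)\cap V(E\setminus X)$, and let $\lambda(X)=|\partial X|$. A \emph{split} of $X$ is a pair $(X_1,X_2)$ of disjoint sets with union $X$. Its \emph{order} is $s=|V(X_1)\cap V(X_2)|$, and it is \emph{admissible} if
\begin{equation}\label{eq-adm}
\lambda(X)<k,\qquad \lambda(X)+s<k+a,\qquad \lambda(X_1)+\lambda(X_2)<k+2a .
\end{equation}
For $c=2/3$ the three thresholds are $3a$, $4a$ and $5a$. Recursively, call $X$ \emph{$\ell$-decomposable} if $|V(X)|\le\ell$ or $X$ has an admissible split into two $\ell$-decomposable sets. The graph $G$ is $\ell$-decomposable if $E$ is.

The recursion defines a rooted binary tree with a set $X_t$ at each node $t$. Let the bag $B_t$ be $V(X_t)$ if $t$ is a leaf, and $\partial X_{t_1}\cup\partial X_{t_2}$ if $t$ has children $t_1,t_2$. Once isolated vertices get bags of their own, this is a tree-decomposition. The bag of a non-leaf node has at most $k+a-1$ vertices, and at most $k-1$ of them lie in the bag of its parent.

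\begin{theorem}\label{thm-struct}
If $\sn_c(G)\le a$, then $G$ is $\ell$-decomposable for $\ell=k+a\max\{h\gamma^h:h\in\mathbb N\}$. In particular, $\tw(G)<(1+1/\ee)k$.
\end{theorem}

For $c=2/3$ we have $\ell=35a/9<4a$, so Theorems~\ref{thm-bw} and~\ref{thm-struct} imply Theorem~\ref{thm-main}. The next theorem shows that (\ref{eq-adm}) is exactly the right condition.

\begin{theorem}\label{thm-exact}
For $a\ge2$, the following are equivalent.
\begin{itemize}
\item[\textnormal{(i)}] $G$ is a minor of a graph $G^*$ with $\ssn_c(G^*)\le a$.
\item[\textnormal{(ii)}] $G$ is $2$-decomposable, that is, admissible splits reduce $E$ to single edges.
\item[\textnormal{(iii)}] $G$ is a minor of a subcubic graph $G^*$ with $\ssn_c(G^*)\le a$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor-tw}
If $a\ge2$ and $\ssn_c(G)\le a$, then $G$ has a tree-decomposition of width at most $k+a-2$ and adhesion at most $k-1$. The bound on the width is attained for all $c$ and all $a\ge2$.
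\end{corollary}

Strictness cannot be dropped from the last two statements in general.

\begin{proposition}\label{prop-fail}
For $a=10^5$ there are values of $c$ arbitrarily close to $1$ and graphs $G$ with $\sn_c(G)\le a$ and $\tw(G)\ge k+a$.
\end{proposition}

We were unable to decide whether strictness can be dropped for $c=2/3$. If it can, the word ``non-leaf'' can be deleted from Theorem~\ref{thm-main}(a).

Our proofs use several earlier ideas. Building a subgraph from a flow is the method of~\cite{DN}. The potential $\varphi_m$ below, the comparison of two consecutive values of $m$, and the geometric decay of the excess appear, for brambles, in~\cite{Chen}. So does the use of subdivisions of rapidly growing lengths, applied there to complete graphs. The uncrossing in Lemma~\ref{lem-glue} is of the kind used for tangle-tree duality~\cite{RS10,DO}.

Section~\ref{sec-aux} develops the tools and proves Theorem~\ref{thm-struct}. Sections~\ref{sec-exact}, \ref{sec-bw} and~\ref{sec-fail} prove Theorem~\ref{thm-exact}, Theorem~\ref{thm-bw} and Proposition~\ref{prop-fail}, respectively.

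\section{Edge havens and flows}\label{sec-aux}

The functions $X\mapsto|V(X)|$ and $\lambda$ are submodular, and $\lambda(X)=\lambda(E\setminus X)$. A split $(X_1,X_2)$ of $X$ of order $s$ satisfies
\begin{equation}\label{eq-split}
\lambda(X_1)=\lambda(X)+s-|\partial X\cap V(X_2)|,\qquad \lambda(X_1)+\lambda(X_2)\le\lambda(X)+2s .
\end{equation}
Hence, if $\lambda(X)<k$, then every split of $X$ of order at most $a$ is admissible.

\begin{observation}\label{obs-minor}
The quantity $\lambda(X)+s$ is symmetric in the three sets $E\setminus X$, $X_1$ and $X_2$. Every minor of an $\ell$-decomposable graph is $\ell$-decomposable.
\end{observation}
\begin{proof}
Given a partition of $E$, consider $\sum_{v\in V(E)}(n_v-1)$, where $n_v$ is the number of parts incident with $v$. For $(X,E\setminus X)$ this sum is $\lambda(X)$, and for $(E\setminus X,X_1,X_2)$ it is $\lambda(X)+s$. Deleting an edge does not increase it. Nor does contracting an edge $uv$, since the new vertex is incident with at most $n_u+n_v-1$ parts.
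\end{proof}

\subsection{Edge havens}

Let $\LL$ be a family of subsets of $E$. Call $X$ \emph{active} if $X\in\LL$ and $\lambda(X)<k$. We say that $\LL$ is an \emph{edge haven} if
\begin{itemize}
\item[(H1)] $E\in\LL$, and $\LL$ is closed under taking supersets;
\item[(H2)] every split of order at most $a$ of an active set has a part in $\LL$; and
\item[(H3)] $|V(X)|>k$ for every active set $X$.
\end{itemize}
We first show that a graph which is not decomposable has an edge haven.

\begin{lemma}\label{lem-glue}
Let $(X_1,X_2)$ be an admissible split of $X$. If each $X_i$ is contained in an $\ell$-decomposable set $Y_i$, then $X$ is contained in an $\ell$-decomposable set.
\end{lemma}
\begin{proof}
Among all admissible splits $(Z_1,Z_2)$ of supersets of $X$ with $Z_i\subseteq Y_i$, choose one minimizing $\lambda(Z_1)+\lambda(Z_2)$. By symmetry, it suffices to show that $Z_1$ is $\ell$-decomposable. Put $Z_0=E\setminus(Z_1\cup Z_2)$, and let $Z$ minimize $\lambda$ subject to $Z_1\subseteq Z\subseteq Y_1$. For $i\in\{0,2\}$ we have $Z_1\subseteq Z\setminus Z_i\subseteq Y_1$, and so
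\[\lambda(Z_i\setminus Z)\le\lambda(Z_i)+\lambda(Z)-\lambda(Z\setminus Z_i)\le\lambda(Z_i).\]
By Observation~\ref{obs-minor}, the middle quantity in (\ref{eq-adm}) for $(Z_1,Z_2)$ equals $\lambda(Z_1)+|V(Z_0)\cap V(Z_2)|$. It follows that $(Z,Z_2\setminus Z)$ is admissible too, and thus $\lambda(Z)=\lambda(Z_1)$. Consequently every $P\subseteq Y_1$ satisfies
\[\lambda(P\cap Z_1)\le\lambda(P)+\lambda(Z_1)-\lambda(P\cup Z_1)\le\lambda(P).\]
Intersecting all sets of a decomposition of $Y_1$ with $Z_1$ therefore gives a decomposition of $Z_1$.
\end{proof}

\begin{lemma}\label{lem-haven}
Let $\ell\ge k$, or let $\ell=2$ and $a\ge2$. If $G$ is not $\ell$-decomposable, then the family $\LL$ of sets contained in no $\ell$-decomposable set is an edge haven. In the second case, moreover,
\begin{itemize}
\item[\textnormal{(H4)}] if $X$ is active, $M\subseteq X$, $M\notin\LL$ and $\lambda(M)\le a$, then the set $U=\partial X\cup V(X\setminus M)$ has more than $k$ vertices.
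\end{itemize}
\end{lemma}
\begin{proof}
Condition (H1) is clear, and (H2) follows from Lemma~\ref{lem-glue}. Condition (H3) is trivial for $\ell\ge k$, and otherwise it is (H4) with $M=\emptyset$.

Take a counterexample to (H4) with $X$ minimal, and note that $X\ne M$. For each $f\in X\setminus M$ we have $X-f\in\LL$ by (H2), and $\partial(X-f)\subseteq U$. By minimality $X-f$ is not active, so $\partial(X-f)=U$ and $|U|=k$. Fix $z\in U\setminus\partial X$. Then every $f\in X\setminus M$ is incident with $z$. Choose $u\in U\setminus(\partial M\cup\{z\})$. The vertex $u$ lies in $V(X)$ and is incident with an edge outside $M$, so $u\notin V(M)$. Hence $uz$ is the only edge of $X$ at $u$. This gives $u\notin\partial(X-uz)=U$, a contradiction.
\end{proof}

\subsection{Flows}

For an integer $m\ge1$, define the submodular function
\[\varphi_m(X)=|V(X)|+(m-1)\lambda(X).\]
A set $X$ is \emph{$m$-stable} if $\varphi_m(Y)\ge\varphi_m(X)$ for all $Y\supseteq X$. Note that a superset $Y$ violating this inequality has $\lambda(Y)<\lambda(X)$.

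\begin{lemma}\label{lem-flow}
If $X$ is $m$-stable, then $G$ has a subgraph $H$ on $\varphi_m(X)$ vertices with the following property. For every separation $(A_1,A_2)$ of $H$ of order $s$, there is a split $(X_1,X_2)$ of $X$ of order at most $s$ such that
\[\varphi_j(X_i)\le|A_i\setminus A_{3-i}|+js\qquad\text{for } i\in\{1,2\}\text{ and }1\le j\le m.\]
\end{lemma}
\begin{proof}
Let $W=\partial X$, and let $G'$ be the graph formed by the edges of $E\setminus X$. We claim that $G'$ contains $m|W|$ paths, possibly trivial, that start at distinct vertices, end in $W$, and together use each vertex at most $m$ times. Otherwise the max-flow min-cut theorem gives a separation $(C,D)$ of $G'$ with $W\subseteq C$ and $|C\setminus D|+m|C\cap D|<m|W|$. The set $Y=X\cup E(G'[C])$ then has $\partial Y\subseteq C\cap D$, so
\[\varphi_m(Y)\le|V(X)\setminus W|+|C\setminus D|+m|C\cap D|<\varphi_m(X),\]
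contrary to stability.

Choose the paths with minimum total length, and let $L$ be the set of their first vertices. Every vertex of a path lies in $L$, as otherwise the path could start there. Each vertex of $W$ is the end of exactly $m$ paths and lies on no other. So each path meets $V(X)$ only in its last vertex, and $L\cap V(X)=W$. The graph $H=G[V(X)\cup L]$ has $\varphi_m(X)$ vertices.

Given $(A_1,A_2)$, split $X$ so that $V(X_i)\subseteq A_i$. Put $S=A_1\cap A_2$ and $I=A_i\setminus S$. Since $\partial X_i\subseteq(W\cap I)\cup(S\cap V(X))$,
\[\varphi_m(X_i)\le|I\setminus L|+m|W\cap I|+m|S\cap V(X)|.\]
A path ending in $W\cap I$ either starts in $I$ or meets $S\setminus V(X)$. Thus $m|W\cap I|\le|I\cap L|+m|S\setminus V(X)|$, which proves the inequality for $j=m$. It is trivial for $j=1$, and both sides are affine in $j$.
\end{proof}

Now fix an edge haven. Let $m$ be the largest integer such that $\varphi_m(X)>km$ for all active $X$. It exists because $m=1$ qualifies by (H3), while $\varphi_m(E)$ does not depend on $m$. The \emph{excess} of $X\subseteq E$ is the integer
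\begin{equation}\label{eq-ex}
\ex(X)=\varphi_m(X)-km=|V(X)|-k+(m-1)(\lambda(X)-k).
\end{equation}
Active sets have positive excess. An active set $X$ is \emph{light} if $\varphi_{m+1}(X)\le k(m+1)$, or equivalently $\ex(X)\le k-\lambda(X)$. Light sets exist by the choice of $m$. Let $X_0$ be a light set of minimum excess. It is $m$-stable, since a superset of smaller excess would be light as well.

\begin{lemma}\label{lem-chain}
If $\sn_c(G)\le a$, then there is a chain $X_0\supseteq X_1\supseteq\dots\supseteq X_h$ in $\LL$, with $h\ge1$, such that the following hold for $M_i=X_{i-1}\setminus X_i$ and $d=k-\lambda(X_0)$.
\begin{itemize}
\item[\textnormal{(a)}] The sets $X_0,\dots,X_{h-1}$ are active, $\lambda(X_h)\ge k$, and $M_h\notin\LL$.
\item[\textnormal{(b)}] Each split $(X_i,M_i)$ has order at most $a$, and $\ex(X_i)\le\gamma\ex(X_{i-1})$.
\item[\textnormal{(c)}] $\ex(X_0)\le\min(d,k-a)$, \ $d\le ha$, \ and \ $|V(X_h)|\le k+\ex(X_h)$.
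\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $X_{i-1}$ is active and $m$-stable. Apply Lemma~\ref{lem-flow} to it, with a $c$-balanced separation of $H$ of order at most $a$. We obtain a split of order at most $a$ in which both parts $Z$ satisfy $\varphi_m(Z)\le\gamma\varphi_m(X_{i-1})+ma$, that is, $\ex(Z)\le\gamma\ex(X_{i-1})$.

If neither part is active, let $X_i$ be a part in $\LL$, given by (H2), and stop with $h=i$. Then $\lambda(X_h)\ge k$. By (\ref{eq-split}) we have $\lambda(M_h)<2a<k$, so $M_h\notin\LL$.

Otherwise let $Z$ be an active part. Let $X_i$ minimize $\varphi_m$ subject to $Z\subseteq X_i\subseteq X_{i-1}$, taking $X_i=Z$ if possible. Then $\lambda(X_i)\le\lambda(Z)$, so $X_i$ is active. By (\ref{eq-split}), the order of $(X_i,M_i)$ is at most that of $(Z,X_{i-1}\setminus Z)$. Also $X_i$ is $m$-stable, because every $Y\supseteq X_i$ satisfies
\[\varphi_m(Y)\ge\varphi_m(Y\cap X_{i-1})+\varphi_m(Y\cup X_{i-1})-\varphi_m(X_{i-1})\ge\varphi_m(X_i).\]
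The excess decreases at each step, so the process stops. This proves (a) and (b). All of (c) except $\ex(X_0)\le k-a$ follows from lightness, (\ref{eq-split}) and (\ref{eq-ex}).

For the remaining inequality, let $Y$ be an active set minimizing $\varphi_{m+1}$. It is light and $(m+1)$-stable. If $\lambda(Y)\ge a$, then $\ex(X_0)\le\ex(Y)\le k-a$. Otherwise Lemma~\ref{lem-flow}, applied with $m+1$, and (H2) give $Z\in\LL$ with $\lambda(Z)<2a$ and
\[\varphi_j(Z)\le(k-a)(m+1)+ja\qquad\text{for } j\in\{m,m+1\}.\]
Thus $Z$ is light and $\ex(X_0)\le\ex(Z)\le k-a$.
\end{proof}

Since $\ln(1/\gamma)\ge2(1-\gamma)/(1+\gamma)$, every $h\ge0$ satisfies
\begin{equation}\label{eq-max}
ah\gamma^h\le\frac{a}{\ee\ln(1/\gamma)}\le\frac{k-a/2}{\ee}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-struct}]
If $G$ is not $\ell$-decomposable, apply Lemma~\ref{lem-chain} to the edge haven of Lemma~\ref{lem-haven}. Then $|V(X_h)|\le k+ah\gamma^h\le\ell$, contradicting $X_h\in\LL$. The bound on the treewidth follows from (\ref{eq-max}) and $a\le k/3$.
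\end{proof}

\section{Proof of Theorem~\ref{thm-exact}}\label{sec-exact}

Clearly (iii) implies (i).

\subsection{From separations to a decomposition}

We show that (i) implies (ii). By Observation~\ref{obs-minor} we may assume that $\ssn_c(G)\le a$. Suppose that $G$ is not $2$-decomposable. Take the edge haven of Lemma~\ref{lem-haven} and a light set $X$ of minimum excess. Apply Lemma~\ref{lem-flow} with a strictly $c$-balanced separation of order $s\le a$. The resulting split $(X_1,X_2)$ satisfies $\varphi_m(X_i)\le\gamma(\varphi_m(X)-s)+ms$, and so
\begin{equation}\label{eq-strict}
\ex(X_i)\le\gamma(\ex(X)-s)\le\gamma(k-\lambda(X)-s)\le\gamma(k-\lambda(X_i)).
\end{equation}
If $X_i$ were active, it would be light with smaller excess than $X$. So neither part is active, and by (H2) we may assume that $\lambda(X_1)\ge k$. Now (\ref{eq-ex}) and (\ref{eq-strict}) force
\[|V(X_1)|=\lambda(X_1)=\lambda(X)+s=k.\]
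By (\ref{eq-split}), the set $\partial X$ is disjoint from $V(X_2)$. Hence $\partial X\subseteq V(X_1)$ and $\lambda(X_2)\le a$, and the latter gives $X_2\notin\LL$. This contradicts (H4) with $M=X_2$.

\subsection{From a decomposition to separations}

We show that (ii) implies (iii). Let $p=k-1$, so that $p\ge2a$ and $1/2\le1-a/p<c$. Fix an integer $N\ge p$ so large that $c'=1-a/p+1/N$ satisfies $c'n\le c(n-a)$ for all $n\ge N$.

Take a $2$-decomposition of $G$ with no empty sets, so that its leaves are the edges of $G$. Put $W_t=\partial X_t$, and note that $|W_t|\le p$ for every node $t$. If $t$ has children $t_1,t_2$, put $J_t=W_{t_1}\cap W_{t_2}$. Then $B_t=W_t\cup J_t$, and $|J_t|$ is the order of the split at $t$.

Define a graph $F$ with a vertex $v_t$ for each node $t$ and each $v\in B_t$. A leaf $t$ corresponding to the edge $uv$ contributes the edge $u_tv_t$. A node $t$ with children $t_1,t_2$ contributes the edges $v_tv_{t_i}$ for $v\in W_{t_i}$ and $i\in\{1,2\}$. Isolated vertices of $G$ are added unchanged. The graph $F$ is subcubic, and contracting the copies of each vertex gives $G$.

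Call the edges $v_tv_{t_2}$ with $v\in J_t$ the \emph{long edges at $t$}. Every cycle of $F$ contains a long edge, namely at a vertex whose node is closest to the root. Order the long edges node by node, with descendants before ancestors. Among those at $t$, put the ones with $v\notin W_t$ first. In this order, replace each long edge by a \emph{long path} whose number of internal vertices is $N$ times the current number of vertices. Let $G^*$ be the resulting graph.

Let $H$ be an $n$-vertex subgraph of $G^*$. It suffices to find $S\subseteq V(H)$ with $|S|\le a$ such that all components of $H-S$ have at most $c(n-|S|)$ vertices. Indeed, as $c\ge2/3$, the components can then be grouped greedily into two sides obeying the same bound. If $n\le2$, take $S=V(H)$. If $H$ is a larger forest, delete one vertex leaving components of size at most $\lfloor n/2\rfloor\le\frac23(n-1)$.

Hence assume that $H$ has a cycle, so $n\ge N$. Suppose for a contradiction that for every $S\subseteq V(G^*)$ with $|S|\le a$, the graph $H-S$ has a component with more than $c'n>n/2$ vertices. Denote its vertex set by $\beta(S)$. Any two of these sets intersect, and $\beta(S)\subseteq\beta(S')$ whenever $S'\subseteq S$.

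The graph $H_0=H[\beta(\emptyset)]$ is not a tree, so it contains a whole long path. Let $f$ be the last long path contained in $H_0$, and let its ends be $v_t$ and $v_{t_2}$. Call a vertex of $H_0$ \emph{heavy} if it is internal to $f$ or to a later long path. At most $n/N$ vertices of $H_0$ are not heavy.

Let $J$ be the set of those $u\in J_t$ whose long paths at $t$ precede $f$, and let $J^+=J\cup\{v\}$. Let $F_i$ be the part of $G^*$ arising from $t_i$ and its descendants; it contains no heavy vertex. From each long path later than $f$, delete an edge that is not in $H_0$. Let $G^\circ$ be the union of the resulting components that meet $F_1\cup F_2$, so that $H_0\subseteq G^\circ$. All long paths at proper ancestors of $t$ have been broken. Therefore $G^\circ$ consists of $F_1$, $F_2$, the paths from $u_{t_1}$ through $u_t$ to $u_{t_2}$ for $u\in J^+$, and pendant trees. These trees hang at the \emph{roots}
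\[u_{t_i}\quad(u\in W_{t_i}\setminus J^+,\ i\in\{1,2\})\qquad\text{and}\qquad u_t\quad(u\in J^+\cap W_t).\]
Every heavy vertex lies in the interior of $f$ or in a pendant tree.

A pendant tree at $z$ is disjoint from $\beta(\{z\})$. Otherwise it contains $\beta(\{z\})$. Deleting a deepest vertex of $\beta(\{z\})$ whose subtree in $H$ has more than $n/2$ vertices then leaves no component of size more than $n/2$.

\medskip\noindent\textbf{Claim.} \emph{There are sets $\Omega_0\subseteq\Omega$ with $|\Omega_0|\le a$ and $|\Omega|\le p$ such that every heavy vertex in $\beta(\Omega_0)$ lies in a pendant tree at a vertex of $\Omega$.}

\medskip
Suppose first that $|J|\ge a$. Let $\Omega_0$ consist of the two ends of $f$, and let $\Omega$ consist of $\Omega_0$ and all roots. If $\beta(\Omega_0)$ met the interior of $f$, it would equal this interior. Deleting the ends of a subpath of it on $\lceil n/2\rceil$ vertices would then leave no component of size more than $n/2$. So it remains to bound
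\[|\Omega|=|W_{t_1}|+|W_{t_2}|-|J|-|J\setminus W_t|.\]
If $J\cap W_t=\emptyset$, this is less than $k$ by the third inequality of (\ref{eq-adm}). Otherwise $J\supseteq J_t\setminus W_t$ by the choice of the order. Since $|W_{t_1}|+|W_{t_2}|=|W_t|+|J_t\setminus W_t|+|J_t|$, we get $|\Omega|=|W_t|+|J_t|-|J|$, which is less than $k$ by the second inequality of (\ref{eq-adm}).

Suppose now that $|J|<a$. Let $S=\{u_t:u\in J\}$, and write $f=z_0\dots z_q$ with $z_0=v_t$. Let $R_j$ consist of the vertices of $F_2$ and of the trees hanging from it, the internal vertices of the long paths at $t$ preceding $f$, and $z_{j+1},\dots,z_q$. For $j<q$, the only edge of $G^\circ-S$ leaving $R_j$ is $z_jz_{j+1}$. So each of $\beta(S+z_j)$ and $\beta(S+z_{j+1})$ is contained in $R_j$ or disjoint from it. As these two sets intersect, they behave alike. By induction on $j$, either $\beta(S+z_0)$ is disjoint from $R_0$, or $\beta(S+z_q)\subseteq R_q$. Put $\Omega_0=S+z_0$ and $i=1$ in the former case, and $\Omega_0=S+z_q$ and $i=2$ in the latter. Then
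\[\Omega=\Omega_0\cup\{u_{t_i}:u\in W_{t_i}\setminus J^+\}\]
has size $|W_{t_i}|\le p$ and has the required property. This proves the claim.

Enlarge the two sets so that $|\Omega_0|=a$ and $|\Omega|=p$, keeping $\Omega_0\subseteq\Omega$. Let $S^*$ be $\Omega_0$ with probability $a/p$, and otherwise a uniformly random $a$-subset of $\Omega\setminus\Omega_0$. Each vertex of $\Omega$ belongs to $S^*$ with probability $a/p$. By the claim, each heavy vertex lies outside $\beta(S^*)$ with probability at least $a/p$. The expected size of $\beta(S^*)$ is therefore at most $(1-a/p)n+n/N=c'n$, a contradiction. Theorem~\ref{thm-exact} follows.

\begin{proof}[Proof of Corollary~\ref{cor-tw}]
The tree-decomposition comes from (ii). For tightness, it suffices to show that $K_{k+a-1}$ is $2$-decomposable. Since $a\ge2$, it is admissible to split a single edge off any set $X$ with $\lambda(X)<k$. In particular, every set with $|V(X)|<k$ is $2$-decomposable.

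Partition the vertices into sets $W$ and $S$ of sizes $k-1$ and $a$, and split off the edges inside $W$ one at a time. Divide $W$ as evenly as possible into $W_1$ and $W_2$. The remaining edges have a split $(X_1,X_2)$ of order at most $a$ with $V(X_i)\subseteq W_i\cup S$, and $|W_i\cup S|<k$ because $k-1\ge2a$.
\end{proof}

\section{Proof of Theorem~\ref{thm-bw}}\label{sec-bw}

Recall that a \emph{branch-decomposition} of $G$ is a subcubic tree whose leaves are the edges of $G$. Its width is the maximum of $\lambda(X)$ over the sets $X$ of leaves on one side of an edge of the tree, and $\bw(G)$ is the minimum width. We use the following duality theorem; see~\cite{GGRW} for this formulation.

\begin{theorem}[Robertson and Seymour~\cite{RS10}]\label{thm-tangle}
If $\bw(G)\ge k\ge3$, then some of the sets $X\subseteq E$ with $\lambda(X)<k$ can be declared \emph{small} in such a way that single edges are small, one of $X$ and $E\setminus X$ is small whenever $\lambda(X)<k$, and $E$ is not a union of at most three small sets.
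\end{theorem}

\subsection{The bound on branchwidth}

Suppose for a contradiction that $\sn_c(G)\le a$ and $\bw(G)\ge k$, and fix small sets as in Theorem~\ref{thm-tangle}. Note that if $\lambda(X)<k$ and $X$ is covered by two small sets, then $X$ is small.

\begin{lemma}\label{lem-bag}
Let $P$ and $Q$ be disjoint small sets such that $I=V(P)\cap V(Q)$ has fewer than $k/2$ vertices, and let $Z=E\setminus(P\cup Q)$. Then $|V(Z)\cup I|\ge3k/2-1$.
\end{lemma}
\begin{proof}
The set $U=V(Z)\cup I$ contains $\partial P$ and $\partial Q$. Suppose that $|U|\le3(k-1)/2$, and let $\nu=\max(0,|U|-k+1)$. Each of $U\setminus\partial P$ and $U\setminus\partial Q$ has at least $\nu$ vertices, their union $U\setminus I$ has at least $2\nu$, and $U$ has at least $3\nu$. Hence there are disjoint sets $N_1\subseteq U\setminus\partial P$, $N_2\subseteq U\setminus\partial Q$ and $N_3\subseteq U$ of size $\nu$.

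Start with the three small sets $P$, $Q$ and $\emptyset$. Add the edges of $Z$ one at a time, each to the $i$-th set for some $i$ such that the edge avoids $N_i$. The boundary of the $i$-th set stays inside $U\setminus N_i$, which has fewer than $k$ vertices. So the three sets stay small, yet in the end they cover $E$.
\end{proof}

The sets contained in no small set form an edge haven. Indeed, (H1) and (H2) hold because three small sets do not cover $E$, and (H3) follows from Lemma~\ref{lem-bag} with $Q=\emptyset$. Take the chain of Lemma~\ref{lem-chain}, and put
\[M_0=E\setminus X_0,\quad Z=X_h,\quad r=|V(Z)|-k,\quad \theta=\lceil k/2\rceil-1-r,\quad x=ha-d.\]
For $i\ge1$, let $o_i=|V(M_i)\cap V(M_0\cup\dots\cup M_{i-1})|$. Then $\lambda(M_i)\le a+o_i$, and $\lambda(X_i)\le\lambda(X_{i-1})+a-o_i$ by (\ref{eq-split}). Hence
\[o_1+\dots+o_h\le x\qquad\text{and}\qquad o_h\le a-1.\]
The sets $E\setminus X_{h-1}$ and $M_h$ are small, so every $X\subseteq E\setminus Z$ with $\lambda(X)<k$ is small. Lemma~\ref{lem-bag} now reads as follows.
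\begin{itemize}
\item[($*$)] If $(P,Q)$ is a split of $E\setminus Z$ of order less than $k/2$, and $\lambda(P),\lambda(Q)<k$, then at least $\theta$ vertices of $V(P)\cap V(Q)$ lie outside $V(Z)$.
\end{itemize}
Taking $Q=M_h$ gives $\theta\le o_h\le a-1$. Together with Lemma~\ref{lem-chain}, this yields
\begin{equation}\label{eq-r}
0<k/2-a\le r\le\ex(X_h)\le\gamma^h\min(d,k-a).
\end{equation}

If $a=1$, then $\ex(X_h)\le d-h\le0$, since the excess drops at every step. So $a\ge2$ and $k\ge6$. By (\ref{eq-max}) we have $r\le(k-1)/\ee<k/2-1$, and thus $\theta\ge1$. If $h=1$, then $r+\theta<d+x=a$, whereas $r+\theta=\lceil k/2\rceil-1\ge a$. So $h\ge2$.

\medskip\noindent\emph{Step 1: $x\ge\theta+1$.}
Otherwise $x=o_h=\theta$, and the sets $P=E\setminus X_{h-2}$ and $Q=M_{h-1}$ share no vertex. We have $\lambda(Q\cup M_h)\le o_h+2a<k$. So ($*$), applied to $(P,Q\cup M_h)$, gives $|V(P)\cap V(M_h)|\ge\theta=o_h$. It follows that $Q$ shares no vertex with $M_h$ either. Moreover, $\lambda(Q)\le a$ and
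\[\lambda(P\cup M_h)\le\lambda(P)-\theta+a\le k-d+(h-1)a-\theta=k-a.\]
Now ($*$), applied to $(P\cup M_h,Q)$, gives $\theta\le0$, a contradiction.

\medskip\noindent\emph{Step 2: $k<4a$ and $h=3$.}
Let $\delta=a-1-\theta\ge0$. Then $r\ge k/2-a+\delta$, and $d\le(h-1)a+\delta$ by Step~1. Writing $\sigma=a/k\le1/3$, we obtain from $r\le\gamma^hd$ that
\[\tfrac12\le\sigma+(h-1)\sigma(1-\sigma)^h.\]
By (\ref{eq-max}), the right-hand side is at most $\sigma+(1-\sigma)(1-\sigma/2)/\ee$. This convex function is less than $1/2$ at $0$ and at $1/4$, so $\sigma>1/4$. For $h=2$ the right-hand side is at most $1/3+4/27<1/2$. For $h\ge4$, inequality (\ref{eq-r}) gives $1/2\le\sigma+(1-\sigma)^5$, but this convex function is less than $1/2$ at $1/4$ and at $1/3$. Hence $h=3$.

We may also assume that $(a,k)\ne(2,6)$, since otherwise the four excesses are at most $4,2,1,0$, contrary to (\ref{eq-r}). Consequently $k>2a+2$.

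\medskip\noindent\emph{Step 3: $d\le3r-(k-3a)$.}
We use $d=3a-x$, $\theta\ge k/2-1-r$ and $r\ge k/2-a$. If $2x\ge k-a+\theta$, then
\[2d\le7a-k-\theta\le7a-\tfrac32k+1+r\le6r+1-4(k-3a),\]
which suffices because $d$ is an integer. So assume that $2x<k-a+\theta$. In particular, $x<k/2$.

For $i\in\{0,1,2\}$, let $P_i=E\setminus(M_i\cup Z)$. Put $s_i=|V(M_i)\cap V(X_i)|$, so that $s_0=k-d$ and $s_1,s_2,s_3\le a$. Then
\[\lambda(P_0)+\lambda(P_1)+\lambda(P_2)+o_3\le2(s_0+s_1+s_2)+3s_3.\]
To see this, count the contribution of each vertex. A vertex incident with exactly two of $M_0,M_1,M_2,M_3,Z$ contributes $3$ to each side if these are $M_3$ and $Z$, and $2$ to each side otherwise. A vertex incident with three or more of them contributes at most $4$ on the left and at least $4$ on the right. Hence
\[\lambda(P_0)+\lambda(P_1)+\lambda(P_2)\le2k+2x+a-\theta<3k,\]
and we can fix $i$ with $\lambda(P_i)<k$.

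The split $(P_i,M_i)$ has order at most $x<k/2$, and $\lambda(M_i)<k$. By ($*$), at least $\theta$ vertices of $\partial P_i\cap\partial M_i$ lie outside $V(Z)$. As $\lambda(P_i)<\lambda(Z)$, at least $\theta+1$ vertices lie in $\partial Z\setminus\partial P_i$, and these belong to $\partial M_i$ as well. Thus $\lambda(M_i)\ge2\theta+1$.

If $i=0$, this says that $k-d\ge k-1-2r$, so $d\le2r+1$. That suffices, because $r\ge k/2-a>k-3a$. If $i\ge1$, then $2\theta+1\le a+o_i\le a+x-\theta$, and so
\[d\le4a-3\theta-1\le3r-(k-3a)+(2+a-k/2).\]
The last bracket is less than $1$, which completes Step 3.

\medskip
Finally, Step 3 and (\ref{eq-r}) give $0\le k-3a\le(3\gamma^3-1)d$. Since $0<d\le3a$, it follows that $k\le9a\gamma^3$, that is,
\[1\le9\gamma^3(1-\gamma)\le9\cdot\tfrac{27}{256}<1.\]
This contradiction shows that $\bw(G)\le k-1$.

\subsection{Weights and tightness}

If $\bw(G)\le b$ with $b\ge2$, then $G$ has a $w$-balanced separation of order at most $b$, by the following standard argument. In a branch-decomposition of width at most $b$, move the weight of each vertex to the leaf of one of its edges, adding a new leaf for each isolated vertex. If some leaf carries at least a third of the weight, take $(A,V(G))$, where $A$ consists of its at most two vertices. Otherwise some edge of the tree has at most two thirds of the weight on each side, and we take the separation it defines. This proves the second upper bound.

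Now let $a\ge2$, and consider the grid with $k-1$ rows and $3k$ columns. Split off its edges one at a time: first those of the first column, then those between the first two columns, then those of the second column, and so on. The boundary always has at most one vertex in each row, so the grid is $2$-decomposable. By Theorem~\ref{thm-exact}, it is a minor of a subcubic graph $G^*$ with $\sn_c(G^*)\le\ssn_c(G^*)\le a$.

Give weight $1$ to one vertex of each branch set and weight $0$ to all other vertices. A set of at most $k-2$ vertices avoids all branch sets of some row and of more than $2k$ columns. Its deletion therefore leaves a component with more than two thirds of the weight. So $G^*$ has no $w$-balanced separation of order less than $k-1$, and hence also $\bw(G^*)\ge k-1$. The proof of Theorem~\ref{thm-bw} is complete.

\section{Proof of Proposition~\ref{prop-fail}}\label{sec-fail}

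Let $t$ be a large multiple of $a=10^5$, and let $c=1-a/t^3$, so that $k=t^3$. Take disjoint cliques $K$ and $T$ of sizes $k$ and $t$. Join each vertex of $K$ to six vertices of $T$, chosen independently and uniformly at random. The probability that some $a+1$ vertices of $K$ have at most $2a$ neighbors in $T$ is at most $k^{a+1}t^{2a}(2a/t)^{6(a+1)}$, which tends to $0$. Fix a graph $G_0$ in which this does not happen. The $(a+1)$-subsets of $K$ and the $(t-2a)$-subsets of $T$ pairwise touch, so they form a bramble. Its order is $(k-a)+(2a+1)$. A bramble of order $b$ forces treewidth at least $b-1$~\cite{ST}, so $\tw(G_0)\ge k+a$.

We build $G$ from the clique $K$ and a path $u_1u_2\dots$, divided into $a-1$ consecutive layers of $k/a$ vertices each. A vertex in layer $g$ is allowed at most $\lfloor a/(g+1)\rfloor$ \emph{back neighbors}, meaning neighbors in $K$ or earlier on the path. Apart from the edges of the path, this leaves room for at least
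\[\frac ka\sum_{g=1}^{a-1}\Bigl(\Bigl\lfloor\frac a{g+1}\Bigr\rfloor-1\Bigr)\ge k(\ln a-3)>8k\]
edges. Represent the vertices of $T$ by consecutive subpaths, each just long enough to supply the edges of $G_0$ to $K$ and to the earlier subpaths. Including waste, this uses room for at most $6k+t^2+ta\le8k$ edges. The resulting graph $G$ has $G_0$ as a minor, so $\tw(G)\ge k+a$.

Let $H$ be an $n$-vertex subgraph of $G$. If $n\le k$, then $(A,V(H))$ is $c$-balanced for any set $A$ of $\min(a,n)$ vertices. Otherwise let $x=n-k$ and $g=\lceil xa/k\rceil$, so that $g\le\min(x,a-1)$. The graph $H$ contains at least $x$ vertices of the path; let $I$ consist of the last $g$ of them. Their indices are at least $x-g+1>(g-2)k/a$, so each has at most $a/g$ back neighbors. Hence some set $S\subseteq V(H)\setminus I$ of exactly $a$ vertices contains all neighbors of $I$ in $H-I$. Since $n-a-g\le cn$ and $g\le cn$, the separation $(I\cup S,V(H)\setminus I)$ is $c$-balanced. Thus $\sn_c(G)\le a$.

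\end{document}
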